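\documentclass{article}
\usepackage{amsmath, amssymb}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\Aff}{\mathbb A}
\newcommand{\calO}{\mathcal O}
\newcommand{\calC}{\mathcal C}
\newcommand{\calE}{\mathcal E}
\newcommand{\Pic}{\mathop{\rm Pic}\nolimits}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\newcommand{\mult}{\mathop{\rm mult}\nolimits}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{exmple}{Example}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{prbm}{Problem}[section]
\newcommand{\proof}{\noindent{\textsl{Proof}.}\hskip 3pt}
\newcommand{\proofend}{\hfill $\Box$\par\smallskip}

\begin{document}

\begin{center}
\Large Unirationality of del Pezzo surfaces \\ with a cusp or a hyperflex \\ in positive characteristic
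\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $k$ be any field of characteristic $p\ge 5$. We prove that a geometrically rational elliptic surface over $\PP^1_k$ with a section and an additive fiber over a $k$-point is unirational over $k$. The proof uses a family of Halphen pencils of index $p$. As an application, a del Pezzo surface over $k$ is unirational if it has degree one and a cuspidal anticanonical curve over $k$, or if it has degree two and its branch quartic has a $k$-rational hyperflex. In these characteristics, the latter result settles one of the two cases in degree two left open by Shramov.
\end{abstract}

\noindent{\large\bf Introduction}

\medskip

This article concerns rational parametrizations of del Pezzo surfaces of degrees one and two over a field $k$ which need not be algebraically closed, or even perfect. We fix some terminology before stating the problem.

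A variety $X$ over $k$ is \emph{unirational} if there is a dominant rational map $\PP^n_k\dashrightarrow X$ defined over $k$. A \emph{del Pezzo surface} is a smooth projective geometrically integral surface $X$ with $-K_X$ ample, and its degree is $K_X^2$. Suppose that the characteristic is not $2$ or $3$. In degree one, $|-K_X|$ is a pencil whose members are smooth, nodal or cuspidal curves of arithmetic genus one, and its base point is a $k$-point. In degree two, $|-K_X|$ defines a double cover $X\to\PP^2$ branched along a smooth quartic $B$.

\begin{defin}{\rm
Let $l_q$ be the tangent line to $B$ at a point $q$, and let $I_q(l_q,B)$ be the intersection multiplicity. We call $q$ a \emph{flex} if $I_q(l_q,B)\ge 3$, and a \emph{hyperflex} if $I_q(l_q,B)=4$.}
\end{defin}

The following problem goes back to Segre and Manin.

\begin{prbm}\label{pbm:general}{\rm
Is every del Pezzo surface with a $k$-point unirational?}
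\end{prbm}

The known results are as follows.

\begin{itemize}
\item In degree at least three the answer is yes (\cite{manin}, \cite{kollar}).

\item In degree two the answer is yes over finite fields (\cite{stv}, \cite{fvl}). Over any field of characteristic $\neq 2$, it is yes if $X$ has a $k$-point outside the ramification curve (\cite{stv}, \cite[Corollary 2]{gao}). Shramov \cite[Theorem 1.3]{shramov} proved that it is also yes if $B$ has a $k$-point which is neither a hyperflex nor fixed by an involution of $B_{\bar k}$.

\item In degree one and characteristic $\ne 2$, the answer is yes if the Picard rank is greater than one (\cite{km}). The first unirational examples of Picard rank one were found by Cheltsov, Loginov, Orlov and Prokhorov \cite{clop}, who also settled the case $k={\mathbb R}$. Their construction imposes conditions on the Galois action on the Picard group. For the weaker question of density of rational points, see \cite{ulas} and \cite{svl}.
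\end{itemize}

We consider the following two open cases.

\begin{prbm}\label{pbm:specific}{\rm
\begin{enumerate}
\item[(i)] Is a del Pezzo surface of degree one unirational if $|-K_X|$ has a cuspidal member defined over $k$?
\item[(ii)] Is a del Pezzo surface of degree two unirational if $B$ has a $k$-rational hyperflex?
\end{enumerate}}
\end{prbm}

In both cases $X$ is birational to an elliptic surface with an additive fiber over a $k$-point. After moving that fiber to $t=\infty$, we can state our main result in terms of a Weierstrass equation.

\begin{thm}\label{thm:main}
Let $k$ be a field of characteristic $p\ge5$. Let $a,b\in k[t]$ be polynomials, not both constant, with $\deg a\le 3$ and $\deg b\le 5$. Then the surface
\[
y^2=x^3+a(t)x+b(t)
\]
is unirational over $k$.
\end{thm}

The table below describes the surface for general $a$ and $b$ of the given degrees. The new cases are in the first and third rows.

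\begin{center}
\begin{tabular}{|c|c|c|l|}\hline
$\deg a$ & $\deg b$ & fiber at $\infty$ & birational model \\ \hline
$\le 3$ & $5$ & II & degree one, with a cusp \\
$3$ & $\le 4$ & III & degree two, with an ordinary flex \\
$\le 2$ & $4$ & IV & degree two, with a hyperflex \\
$\le 2$ & $\le 3$ & non-reduced & cubic surface \\ \hline
\end{tabular}
\end{center}

Theorem~\ref{thm:main} answers Problem~\ref{pbm:specific} in every characteristic $p\ge5$.

\begin{thm}\label{thm:dp}
Let $X$ be a del Pezzo surface over a field $k$ of characteristic $p\ge 5$. Then $X$ is unirational in each of the following cases.
\begin{enumerate}
\item[$(i)$] $K_X^2=1$ and $|-K_X|$ has a cuspidal member defined over $k$.
\item[$(ii)$] $K_X^2=2$ and $B$ has a $k$-rational flex, for instance a hyperflex.
\end{enumerate}
\end{thm}

There is no condition on the Galois action on the Picard group. If $k$ is infinite, for example a global function field, it follows that $X(k)$ is Zariski dense. Combining Theorem~\ref{thm:dp} with the results of Gao and Shramov, we obtain:

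\begin{cor}\label{cor:dp2}
Let $X$ be a del Pezzo surface of degree two over a field $k$ of characteristic $p\ge5$, and suppose that $B_{\bar k}$ has no involution. Then $X$ is unirational if and only if $X(k)\ne\emptyset$.
\end{cor}

We do not solve Problem~\ref{pbm:general} in full. Our method gives nothing in characteristic $0$, and we do not treat $p=2,3$. For $p\ge 5$ it leaves open the surfaces of degree one without a rational cuspidal member, and the surfaces of degree two all of whose $k$-points lie over non-flexes of $B$ fixed by involutions.

To prove Theorem~\ref{thm:main}, we blow up the \emph{generic} point of the cuspidal curve. This point is $p$-torsion, so the blow-up carries a Halphen pencil of index $p$, and the exceptional curve is a rational $p$-section. The group law moves it to other rational curves, which vary with the point and sweep out the surface. The main work is to show that the group law really moves the exceptional curve (Propositions~\ref{prop:sep} and \ref{prop:nontorsion}).

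Halphen pencils with a cuspidal multiple fiber in characteristic $p$ are well known; see \cite{cd}. The idea of moving an exceptional curve by the group law of a Halphen pencil is taken from Shramov \cite{shramov}, who uses a single pencil of index two. Zou \cite{zou} sweeps out supersingular K3 surfaces by the images of rational multisections of genus one fibrations parametrized by an affine line. Our construction follows the same principle with a different family.

The article has four sections. In \S1 we collect facts on genus one fibrations. In \S2 we construct the pencil and study its exceptional curve. Theorem~\ref{thm:main} is proved in \S3. In \S4 we deduce the results on del Pezzo surfaces, extend one of them to higher dimensions and give an example.

\section{Preliminaries on genus one fibrations}

In this section $\Omega$ is an algebraically closed field of characteristic $p\ge5$.

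\subsection{Weierstrass models and singular fibers.}\label{subsec:weier}

We use the following standard facts, for which we refer to \cite{ss}. Let $a,b\in\Omega[s,t]$ be forms of degrees $4$ and $6$ with $4a^3+27b^2\neq0$. Assume that no linear form $\ell$ satisfies both $\ell^4\mid a$ and $\ell^6\mid b$. Give $s,t,x,y$ the weights $1,1,2,3$ and put
\[
R=\Omega[s,t,x,y]/(y^2-x^3-ax-b)=\bigoplus_{n\ge0}R_n,\qquad X=\mathop{\rm Proj}R .
\]
Then $X$ has at worst rational double points. Its minimal resolution $\widetilde X$ is a rational surface with $-K_{\widetilde X}$ nef and $K_{\widetilde X}^2=1$, and it contains only finitely many $(-1)$-curves. We have
\[
H^0(\widetilde X,-nK_{\widetilde X})=R_n,\qquad \dim R_n=1+n(n+1)/2 .
\]
Blowing up $O=(0:0:1:1)$ gives a relatively minimal elliptic surface whose fibers are isomorphic to the members of $|-K_{\widetilde X}|$. The fiber $\ell=0$ is additive if and only if $\ell$ divides both $a$ and $b$.

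Now let $J$ be any elliptic curve over $\Omega(\PP^1)$.

\begin{itemize}
\item The poles of $j(J)$ are the places of types ${\rm I}_n$ and ${\rm I}_n^*$ with $n\ge1$, and such a pole has order $n$. A fiber of type ${\rm I}_n^*$ has $n+5$ components.
\item The minimal discriminant of $J$ has degree divisible by $12$. At an additive fiber with at most nine components, its order lies between $2$ and $10$.
\end{itemize}

For multiple fibers we need the following theorem.

\begin{thm}\label{thm:llr}{\rm \cite[Theorem 6.6]{llr}}
Let $\calC$ be a smooth projective geometrically connected curve of genus one over a discretely valued field with algebraically closed residue field. If its Jacobian has reduction type $T$, then the special fiber of the minimal regular model of $\calC$ has type $mT$, where $m$ is the multiplicity of that fiber.
\end{thm}

\subsection{Two lemmas on torsion points.}

Let $J$ be an elliptic curve over $K_v=\Omega((\pi))$. Fix a minimal equation $y^2=x^3+\alpha x+\beta$ over $\Omega[[\pi]]$. We write $J^0\subset J(\overline{K_v})$ for the subgroup of points whose reduction with respect to this equation is a smooth point.

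\begin{lem}\label{lem:local}
$(i)$ If $J$ has multiplicative reduction, then $J^0$ has no element of order $p$.

$(ii)$ If $J$ has additive reduction and $j(J)\in\Omega$, then $J^0$ is torsion free.
\end{lem}

\proof $(i)$ By Tate's uniformization, $J^0$ is the unit group of the valuation ring of $\overline{K_v}$. A field of characteristic $p$ has no nontrivial $p$-th root of unity.

$(ii)$ Write $\alpha=\alpha_0u^4$ and $\beta=\beta_0u^6$, where $u\in\overline{K_v}$ and $J_0:y^2=x^3+\alpha_0x+\beta_0$ is an elliptic curve over $\Omega$. Since the reduction is additive, $\ord u>0$. A nonzero point of $J^0$ has $\ord x\le0$. Hence the isomorphism $(x,y)\mapsto(x/u^2,y/u^3)$ maps $J^0$ into the kernel of the reduction map $J_0(\overline{K_v})\to J_0(\Omega)$. This kernel is torsion free, because all torsion points of $J_0$ are defined over $\Omega$.
\proofend

\begin{lem}\label{lem:ptors}
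Let $K$ be a field of characteristic $p$ with separable closure $K^s$. Let $\calC$ be a smooth projective curve of genus one over $K$ with $\calC(K)=\emptyset$, and let $J$ be its Jacobian. Suppose that $\eta_1,\dots,\eta_p\in\calC(K^s)$ form a Galois orbit and that all differences $\eta_i-\eta_j\in J(K^s)$ are torsion. Then some difference has order divisible by $p$, and $j(J)\in K^p$.
\end{lem}

\proof Suppose that an integer $N$ prime to $p$ kills all the differences. Then the divisor classes $N\eta_1$ and $\eta_1+\dots+\eta_p$ are Galois invariant, so there is an invariant class of degree one. Its unique effective divisor is a $K$-point, which is impossible. This proves the first assertion.

Thus $J(K^s)$ has a subgroup of order $p$. Let $J'$ be the quotient by this subgroup. The isogeny $J\to J'$ is separable, so its dual is purely inseparable of degree $p$. Therefore $j(J)=j(J')^p\in (K^s)^p\cap K=K^p$.
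\proofend

\section{A Halphen pencil of index $p$}\label{sec:halphen}

Let $k$, $a$ and $b$ be as in Theorem~\ref{thm:main}. If $4a^3+27b^2=0$, then $x^3+ax+b$ has a multiple root in $k(t)$ and the surface is rational. It is also rational if $a=0$ and $\deg b=1$. In this section and the next we may therefore assume that
\begin{equation}\label{eq:assume}
4a^3+27b^2\ne0,\qquad\text{and}\qquad \deg b\neq1\ \text{ if }\ a=0 .
\end{equation}

We homogenize $a$ and $b$ to forms of degrees $4$ and $6$ in $s,t$. Both forms are divisible by $s$. The degree bounds, and the fact that the two polynomials are not both constant, show that the hypotheses of \S\ref{subsec:weier} hold over $\bar k$. We define $R$ and $X$ as there, but over $k$.

The curve $\Gamma=\{s=0\}\subset X$ is the cuspidal curve $y^2=x^3$. We regard elements of $R_n$ as functions on the chart $t=1$, and we put $\tau=y/x$. On $\Gamma$ we have $x=\tau^2$ and $y=\tau^3$. Hence restriction to $\Gamma$ identifies $R_n/sR_{n-1}$ with the space of polynomials in $\tau$ of degree $\le n$ \emph{without linear term}.

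Let $\lambda$ be transcendental over $k$, and let $\Omega$ be an algebraic closure of $\Lambda=k(\lambda)$. Put
\[
P=(0:1:\lambda^2:\lambda^3)\in\Gamma(\Lambda),\qquad z=\tau-\lambda .
\]
Then $P$ is a smooth point of $X_\Lambda$, with local coordinates $s$ and $z$. We write $(\calO_P,{\mathfrak m})$ for its local ring.

\subsection{Construction of the pencil.}

\begin{lem}\label{lem:G}
There is an element $G\in R_p\otimes\Lambda$ with
\[
\mult_PG=p,\qquad G|_\Gamma=\tau^p-\lambda^p .
\]
Every $h\in R_p\otimes\Omega$ with $\mult_Ph\ge p$ is a linear combination of $G$ and $s^p$.
\end{lem}

\proof We first show that, for $0\le n<p$, an element $h\in R_n\otimes\Omega$ with $\mult_Ph\ge n$ is a scalar multiple of $s^n$. This is clear for $n=0$. For $n\ge1$ we have $h|_\Gamma=c(\tau-\lambda)^n$ for some $c\in\Omega$. The linear coefficient $cn(-\lambda)^{n-1}$ must vanish, so $c=0$. Thus $s$ divides $h$, and we conclude by induction.

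It follows that $R_{p-1}\otimes\Lambda\to\calO_P/{\mathfrak m}^{p-1}$ has a one-dimensional kernel. The source has dimension $1+p(p-1)/2$ and the target has dimension $p(p-1)/2$, so the map is surjective.

The element $G_0=x^{(p-3)/2}y-\lambda^pt^p$ restricts to $\tau^p-\lambda^p=z^p$ on $\Gamma$. Hence $G_0=z^p+sh$ for some $h\in\calO_P$. Choose $H\in R_{p-1}\otimes\Lambda$ with $H\equiv h \bmod {\mathfrak m}^{p-1}$, and put $G=G_0-sH$. This has the required properties.

Finally, let $h\in R_p\otimes\Omega$ have multiplicity $\ge p$ at $P$. Then $h|_\Gamma=cz^p$ for some $c$, and the first paragraph applies to $(h-cG)/s$.
\proofend

Let $\widetilde X$ be the minimal resolution of $X_\Omega$. Let $Y\to\widetilde X$ be the blow-up at $P$, with exceptional curve $e$. Let $\widetilde\Gamma\in|-K_Y|$ be the divisor defined by $s$. We write $G_p(s,z)$ for the homogeneous part of degree $p$ in the expansion of $G$ at $P$. Note that $G_p(0,z)=z^p$.

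\begin{lem}\label{lem:fibration}
The function $f=G/s^p$ defines a relatively minimal fibration $f:Y\to\PP^1_\Omega$ whose generic fiber is a smooth curve of genus one. The fiber over $\infty$ is $p\widetilde\Gamma$, and $\widetilde\Gamma$ has additive type. Every fiber has at most nine components. In the coordinate $\zeta=z/s$, the map $f|_e$ is the polynomial $G_p(1,\zeta)$, of degree $p$.
\end{lem}

\proof By Lemma~\ref{lem:G}, $G$ and $s^p$ form a basis of $H^0(Y,-pK_Y)$. We have $G|_\Gamma=\tau^p-\lambda^p$ and $G(O)\neq0$, so their only common zero on $X$ is $P$. They have no common zero on $e$, because $s\nmid G_p$. Thus $f$ is a morphism, and $f^*(\infty)$ and $f|_e$ are as stated.

Since $Y$ is rational and $h^0(f^*\calO(1))=2$, the Stein factorization of $f$ is trivial. Hence the generic fiber is geometrically integral (\cite[Corollary 7.3]{badescu}). It has arithmetic genus one by adjunction, and it is smooth because $p\ge5$ (\cite{tate}). The class $K_Y$ has degree zero on every vertical curve, so $f$ is relatively minimal.

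The member $s=0$ of $|-K_{\widetilde X}|$ has additive type and is smooth at $P$. It is therefore isomorphic to $\widetilde\Gamma$. The bound on the number of components holds because $Y$ has Picard number $10$.
\proofend

\subsection{Separability of the exceptional curve.}

\begin{prop}\label{prop:sep}
The morphism $f|_e:e\to\PP^1$ is separable.
\end{prop}

\proof Suppose not. Then $\partial G_p/\partial z=0$. We derive a differential equation for $G$ and show that it contradicts (\ref{eq:assume}).

\medskip
\textsl{Step 1. We have $G\in(s^p,z^p)\subset\calO_P$.}

Let $\partial$ be the derivation of $k(X)(\lambda)$ over $k(X)$ with $\partial\lambda=1$. It preserves $R_p\otimes\Lambda$ and $\calO_P$, and it satisfies $\partial s=0$ and $\partial z=-1$. Expand $G=\sum c_{ij}s^iz^j$ in $\Lambda[[s,z]]$. Then
\[
\partial G=\sum_{i,j}\Big(\frac{dc_{ij}}{d\lambda}-(j+1)c_{i,j+1}\Big)s^iz^j .
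\]
The part of this series of degree $<p$ is $-\partial G_p/\partial z=0$. Also $(\partial G)|_\Gamma=\partial(\tau^p-\lambda^p)=0$. By Lemma~\ref{lem:G}, $\partial G$ is a scalar multiple of $s^p$. Hence
\[
(j+1)c_{i,j+1}=dc_{ij}/d\lambda\qquad(i<p,\ j\ge0).
\]
Since $c_{i0}=0$ for $i<p$, induction on $j$ gives $c_{ij}=0$ for all $i,j<p$.

\medskip
\textsl{Step 2. A differential equation.}

Let $D$ be the $\Omega[s,t]$-linear derivation of $R\otimes\Omega$ given by
\[
Dx=2y,\qquad Dy=3x^2+a .
\]
It raises degrees by one. We claim that
\begin{equation}\label{eq:ode}
DG=c\,s\,G+s^p\ell
\end{equation}
for some $c\in\Omega$ and some linear form $\ell\in\Omega[s,t]$, possibly zero.

The derivation $D$ acts on $\calO_P$ and preserves the ideal $(s^p,z^p)$. It also induces a derivation on $\Gamma$, which kills the $p$-th power $G|_\Gamma$. Thus $DG=sG_1$, where $G_1$ has degree $p$ and lies in $(s^{p-1},z^p)$. It follows that $G_1|_\Gamma=cz^p$ for some $c$. So $G_1-cG$ is divisible by $s$ and lies in $(s^{p-1},z^p)$.

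Suppose that $G_1-cG=s^iH$ with $1\le i\le p-2$. Then $H\in(s^{p-1-i},z^p)$. Hence $H|_\Gamma$ is a polynomial of degree $<p$ divisible by $z^p$, so it is zero and $s$ divides $H$. Therefore $s^{p-1}$ divides $G_1-cG$, which proves (\ref{eq:ode}).

\medskip
Let $L$ be an algebraic closure of $\Omega(s,t)$, and let $\calE$ be the elliptic curve $y^2=x^3+ax+b$ over $L$. An element of $R_p\otimes\Omega$ is a function on $\calE$ whose only pole is at the origin and has order $\le p$. We call such a function \emph{monic} if the coefficient of $x^{(p-3)/2}y$ is $1$. A monic function has a pole of order exactly $p$, and $G$ is monic. On $\calE$, the derivation $D$ is dual to the invariant differential $dx/2y$. So if $h$ has a pole of order $r$ with $0<r<p$, then $Dh$ has a pole of order $r+1$.

\medskip
\textsl{Step 3. The case $c\ne0$.}

The function $H=G+c^{-1}s^{p-1}\ell$ is monic and satisfies
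\[
DH=csH,\qquad H|_\Gamma=\tau^p-\lambda^p .
\]
Apply automorphisms of $\Omega$ over $\bar k$ which send $\lambda$ to $\lambda+\mu$, for $\mu\in\bar k$. We obtain infinitely many distinct monic elements of $R_p\otimes\Omega$, each an eigenvector of $D$ with a nonzero eigenvalue in $L$. They lie in a finite-dimensional $L$-vector space, so two of them have the same eigenvalue.

Their difference is an eigenvector with a nonzero eigenvalue and a pole of order $r<p$. If $r=0$, then $D$ kills it. If $r>0$, then $D$ raises its pole order. Both cases are impossible.

\medskip
\textsl{Step 4. The case $c=0$.}

If $\ell=0$, then $G$ is a $p$-th power in $L(\calE)$. Its $p$-th root would have a single simple pole, which is impossible on an elliptic curve. So $\ell\ne0$, and $dx/2y=dG/(s^p\ell)$ is exact. Hence $\calE$ is supersingular, and in particular $j(\calE)\in\Omega$. We can therefore write
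\[
a=a_0u^4,\qquad b=b_0u^6\qquad(a_0,b_0\in\Omega,\ u\in L^\times).
\]
In the coordinates $x/u^2$ and $y/u^3$, the curve $\calE$ and the derivation $D_0=u^{-1}D$ are defined over $\Omega$. The function $g=u^{-p}G$ is monic in these coordinates, and
\[
D_0g=\gamma,\qquad\text{where}\quad\gamma=s^p\ell/u^{p+1}\in L^\times .
\]
Regard $D_0g=\gamma$ as a system of linear equations over $\Omega$, whose unknowns are $\gamma$ and the coefficients of the nonconstant terms of a monic function $g$. The difference of two such functions has a pole of order $<p$ and a constant derivative, so it is constant. Thus the solution is unique, and therefore $\gamma\in\Omega$.

Now $u^{12}$ is a scalar multiple of $4a^3+27b^2$, so it is a form of degree $12$ in $s,t$. It satisfies
\[
\gamma^{12}(u^{12})^{p+1}=(s^p\ell)^{12},\qquad a^3=a_0^3u^{12},\qquad b^2=b_0^2u^{12}.
\]
If $\ell$ is proportional to $s$, then $u^{12}$ is proportional to $s^{12}$. The polynomials $a(t)$ and $b(t)$ are then both constant, contrary to hypothesis.

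Otherwise $u^{12}$ is proportional to $s^{12-m}\ell^m$, where $m(p+1)=12$, so that $m=1$ or $2$. This form is not a cube, hence $a=0$. It must then be a square, so $m=2$ and $b$ is proportional to $s^5\ell$. This contradicts (\ref{eq:assume}).
\proofend

\subsection{The exceptional curve and the singular fibers.}

\begin{lem}\label{lem:meet}
Let $v\ne\infty$. Exactly one component of $f^*(v)$ meets $e$, and it has multiplicity one. In particular, if $f^*(v)$ is reducible, then $e$ meets it only in smooth points.
\end{lem}

\proof Let $\Theta$ be a component of $f^*(v)$ and put $n=\Theta\cdot e$. Since $f^*(v)\cdot e=p$, it is enough to show that $p$ divides $n$. The last assertion then follows because the components of a reducible fiber are smooth.

Let $X'$ be obtained from $X_{\bar k}$ by minimally resolving the singular points outside $\Gamma$. Let $\Theta'$ be the image of $\Theta$ in $X'_\Omega$. As $\Theta$ is disjoint from $\widetilde\Gamma$, the curve $\Theta'$ avoids the cusp of $\Gamma$. So it is a Cartier divisor, and $\Theta'|_\Gamma=nP$.

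Since $H^1(X',\calO_{X'})=0$, every line bundle on $X'_\Omega$ comes from $X'$. Hence the class of $n(P-O)$ in $\Pic^0(\Gamma_\Omega)$ is defined over $\bar k$. Under the usual isomorphism $\Pic^0(\Gamma)\cong{\mathbb G}_a$, given on smooth points by $x/y$, this class is $n/\lambda$. As $\lambda\notin\bar k$, we get $p\mid n$.
\proofend

\section{Proof of Theorem~\ref{thm:main}}

We keep the notation of \S\ref{sec:halphen}. Put $K=\Omega(f)$. Let $\calC$ be the generic fiber of $f$, and let $J$ be its Jacobian. Since $f$ has a multiple fiber, $\calC(K)=\emptyset$. By Proposition~\ref{prop:sep}, the curve $e$ cuts out a Galois orbit of $p$ distinct points $\eta_1,\dots,\eta_p\in\calC(K^s)$.

\begin{prop}\label{prop:nontorsion}
The point $Q=p\eta_1-(\eta_1+\dots+\eta_p)$ of $J$ has infinite order.
\end{prop}

\proof Suppose that $Q$ is torsion. Then so are its conjugates $Q_i=p\eta_i-\sum_j\eta_j$. Since $Q_i-Q_j=p(\eta_i-\eta_j)$, all differences $\eta_i-\eta_j$ are torsion. By Lemma~\ref{lem:ptors}, one of them has order divisible by $p$, and $j(J)\in K^p$.

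For a place $v\neq\infty$, choose a section over the completed local ring at $v$ which passes through the component given by Lemma~\ref{lem:meet}. This identifies $\calC$ with $J$ over the completion $K_v$. If $\eta_i$ specializes to a smooth point of the fiber, then $\eta_i\in J^0$.

\medskip
\textbf{Claim.} {\it The function $j(J)$ is constant.}
\medskip

\textsl{Proof of Claim.} By Theorem~\ref{thm:llr} and Lemma~\ref{lem:fibration}, every fiber of $J$ has at most nine components, and the fiber at $\infty$ is additive. A pole of $j(J)\in K^p$ has order $n\ge p\ge5$. It cannot have type ${\rm I}_n^*$, which has at least ten components. So it has type ${\rm I}_n$ and lies at a place $v\ne\infty$.

This fiber is reducible. By Lemma~\ref{lem:meet}, all the $\eta_i$ lie in $J^0$, and so do their differences. One of these has order divisible by $p$, which contradicts Lemma~\ref{lem:local} $(i)$. Thus $j(J)$ has no poles, and the claim follows.

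\medskip
The minimal discriminant of $J$ has order between $2$ and $10$ at $\infty$, and its degree is divisible by $12$. So there is a singular fiber over some $v\neq\infty$. It is additive, because $j(J)$ is constant.

If this fiber is reducible, then all the $\eta_i$ lie in $J^0$. If it is irreducible, its only singularity is an ordinary cusp, where the smooth curve $e$ meets it with multiplicity at most $3$. Then at least $p-3\ge2$ of the $\eta_i$ lie in $J^0$. In both cases $J^0$ contains a nonzero torsion point $\eta_i-\eta_j$. This contradicts Lemma~\ref{lem:local} $(ii)$.
\proofend

We now prove Theorem~\ref{thm:main}. The point $P$ and the function $f$ are defined over $\Lambda$. Hence $\calC$ descends to a smooth curve over $\Lambda(f)$, namely the generic fiber of $f$ on the blow-up of $X_\Lambda$ at $P$. On this curve, $e$ defines a closed point ${\mathfrak e}$ of degree $p$, with residue field
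\[
F=\Lambda(\zeta)=k(\lambda,\zeta).
\]
Let $\eta$ be the corresponding $F$-point. By the Riemann--Roch theorem, for each integer $n$ there is a unique $F$-point $\xi_n$ with
\[
\xi_n\sim\eta+n(p\eta-{\mathfrak e}).
\]
Composing $\xi_n$ with the projection to $X$, we obtain a rational map
\[
\Phi_n:\Aff^2_k\dashrightarrow X
\]
defined over $k$. We show that $\Phi_n$ is dominant for all but finitely many $n$.

Over $\Omega$, the point $\xi_n$ defines a morphism $\varphi_n:e\to Y$ with $f\circ\varphi_n=f|_e$. Its image $C_n$ is a horizontal rational curve. The equality $\deg(e\to C_n)\,(C_n\cdot p\widetilde\Gamma)=p$ gives
\[
-K_Y\cdot C_n=1 .
\]
By Proposition~\ref{prop:nontorsion}, the points $\xi_n$ are pairwise distinct. A multisection of degree $p$ carries at most $p$ of them. So a given curve equals $C_n$ for at most $p$ values of $n$.

Suppose that $C_n\ne e$ and that $\Phi_n$ is not dominant. The closure $Z\subset X$ of the image of $\Phi_n$ then has dimension $\le1$. The image of $C_n$ in $X_\Omega$ is a curve contained in $Z_\Omega$, so it is defined over $\bar k$. It is not $\Gamma$, because $C_n$ is horizontal. Hence it meets $\Gamma$ only in $\bar k$-points, and it does not contain $P$.

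It follows that the image $\overline C_n$ of $C_n$ in $\widetilde X$ satisfies $-K_{\widetilde X}\cdot\overline C_n=1$. By adjunction and the Hodge index theorem, $\overline C_n$ is either a $(-1)$-curve or a member of $|-K_{\widetilde X}|$. In the second case it is a singular member, since it is rational. There are only finitely many curves of either kind, so this happens for only finitely many $n$.

Thus some $\Phi_n$ is dominant, and $X$ is unirational over $k$.
\proofend

\section{Application to del Pezzo surfaces}

Throughout this section $k$ has characteristic $p\ge5$.

\medskip
\noindent\textsl{Proof of Theorem~\ref{thm:dp}.} $(i)$ The surface $X$ is a sextic $y^2=x^3+a(s,t)x+b(s,t)$ in $\PP(1,1,2,3)$. Choose the coordinates so that the cuspidal member is $s=0$. Then $s$ divides $a$ and $b$. The polynomials $a(1,t)$ and $b(1,t)$ are not both constant, since otherwise $X$ would be singular at $(0:1:0:0)$. So Theorem~\ref{thm:main} applies.

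\smallskip
$(ii)$ We use the elliptic fibration given by the lines through the flex $q$; its fiber over $l_q$ has type III or IV (see \cite[\S1.3]{tokunaga} for the complex case). Write $X$ as $w^2=F_4(x_0,x_1,x_2)$, with $q=(0:0:1)$ and $l_q=\{x_0=0\}$. Then $F_4$ does not contain the monomials $x_2^4$, $x_1x_2^3$ and $x_1^2x_2^2$. The coefficient $c$ of $x_0x_2^3$ is nonzero, because $B$ is smooth at $q$. Setting $x_0=1$ and $x_1=t$, we get
\[
w^2=cx_2^3+c_2(t)x_2^2+c_3(t)x_2+c_4(t),
\]
with $\deg c_2\le1$, $\deg c_3\le3$ and $\deg c_4\le4$. The substitution $x=cx_2+c_2/3$, $y=cw$ gives $y^2=x^3+ax+b$, where
\[
a=cc_3-\tfrac13c_2^2,\qquad b=c^2c_4-\tfrac13cc_2c_3+\tfrac2{27}c_2^3 .
\]
Thus $\deg a\le3$ and $\deg b\le4$. If $a$ and $b$ were both constant, $B$ would be reducible over $\bar k$. So Theorem~\ref{thm:main} applies.
\proofend

\medskip
\noindent\textsl{Proof of Corollary~\ref{cor:dp2}.} A proper unirational variety has a $k$-point by the Lang--Nishimura lemma. Conversely, let $q\in\PP^2(k)$ be the image of a $k$-point of $X$. If $q\notin B$, then $X$ is unirational by \cite[Corollary 2]{gao}. If $q\in B$ is not a hyperflex, we apply \cite[Theorem 1.3]{shramov}. Both results were stated in the Introduction. If $q$ is a hyperflex, we apply Theorem~\ref{thm:dp} $(ii)$.
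\proofend

\medskip
Since Theorem~\ref{thm:main} holds over imperfect fields, it also applies to generic fibers.

\begin{prop}
Let $V\subset\PP(1^n,2,3)$, $n\ge2$, be a smooth hypersurface $y^2=x^3+ax+b$, where $a,b\in k[t_1,\dots,t_n]$ are forms of degrees $4$ and $6$. If $a$ and $b$ have a common zero in $\PP^{n-1}(k)$, then $V$ is unirational. In particular, $V$ is unirational if $n\ge3$ and $k$ is algebraically closed.
\end{prop}

\proof We may assume that the common zero is $(0:\dots:0:1)$. Then $a$ and $b$ have degrees at most $3$ and $5$ in $t_n$. As $V$ is smooth, they are not both independent of $t_n$. Put $t_1=1$ and apply Theorem~\ref{thm:main} over the field $k(t_2,\dots,t_{n-1})$.
\proofend

\begin{exmple}{\rm
Let $p\ge7$, and let $k=\FF_p(c)$ with $c$ transcendental. The equation
\[
y^2=x^3+t^5+c
\]
defines a del Pezzo surface $X$ of degree one, which is unirational by Theorem~\ref{thm:dp}. We check that the Galois representation on $K_X^\perp\otimes\QQ\subset\Pic(X_{\bar k})\otimes\QQ$ is irreducible. In particular, $X$ has Picard rank one.

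Over $\overline{\FF}_p(c^{1/30})$, the affine surface above becomes $U:y^2=x^3+t^5+1$, and $\Pic(U)\otimes\QQ\cong K_X^\perp\otimes\QQ$. A generator of the Galois group over $\overline{\FF}_p(c)$ acts through $g=g_2g_3g_5$. Here $g_2$, $g_3$ and $g_5$ multiply $y$, $x$ and $t$ by roots of unity of orders $2$, $3$ and $5$, respectively. Each quotient $U/\langle g_i\rangle$ is $\Aff^2$, so no $g_i$ has a nonzero invariant vector. Hence the characteristic polynomial of $g$ is the $30$-th cyclotomic polynomial, which is irreducible of degree $8$.

For the surfaces constructed in \cite[\S3]{clop}, this representation is either reducible or the sum-zero part of a permutation representation on nine points. No permutation of nine points has a primitive $30$-th root of unity as an eigenvalue. So $X$ does not arise from that construction.}
\end{exmple}

\begin{rem}{\rm
The pencil of \S\ref{sec:halphen} exists because $(\tau-\lambda)^p$ has no linear term. In characteristic $0$, the first paragraph of the proof of Lemma~\ref{lem:G} applies to every $n$. It gives $h^0(Y,-nK_Y)=1$ for all $n\geq 0$, so there is no such pencil. Problem~\ref{pbm:specific} remains open in that case.}
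\end{rem}

\begin{thebibliography}{99}

\bibitem{badescu} L. B\u adescu, \emph{Algebraic surfaces}, Universitext, Springer, 2001.

\bibitem{cd} S. Cantat and I. Dolgachev, \emph{Rational surfaces with a large group of automorphisms}, J. Amer. Math. Soc. {\bf 25} (2012), 863--905.

\bibitem{clop} I. Cheltsov, K. Loginov, D. Orlov and Yu. Prokhorov, \emph{Unirational del Pezzo surfaces of degree one}, arXiv:2608.15435.

\bibitem{fvl} D. Festi and R. van Luijk, \emph{Unirationality of del Pezzo surfaces of degree $2$ over finite fields}, Bull. Lond. Math. Soc. {\bf 48} (2016), 135--140.

\bibitem{gao} R. Gao, \emph{Generalized Iskovskikh surfaces and unirationality of del Pezzo surfaces of degree $2$}, arXiv:2610.39284.

\bibitem{kollar} J. Koll\'ar, \emph{Unirationality of cubic hypersurfaces}, J. Inst. Math. Jussieu {\bf 1} (2002), 467--476.

\bibitem{km} J. Koll\'ar and M. Mella, \emph{Quadratic families of elliptic curves and unirationality of degree $1$ conic bundles}, Amer. J. Math. {\bf 139} (2017), 915--936.

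\bibitem{llr} Q. Liu, D. Lorenzini and M. Raynaud, \emph{N\'eron models, Lie algebras, and reduction of curves of genus one}, Invent. Math. {\bf 157} (2004), 455--518.

\bibitem{manin} Yu. I. Manin, \emph{Cubic forms: algebra, geometry, arithmetic}, 2nd ed., North-Holland, 1986.

\bibitem{svl} C. Salgado and R. van Luijk, \emph{Density of rational points on del Pezzo surfaces of degree one}, Adv. Math. {\bf 261} (2014), 154--199.

\bibitem{stv} C. Salgado, D. Testa and A. V\'arilly-Alvarado, \emph{On the unirationality of del Pezzo surfaces of degree $2$}, J. Lond. Math. Soc. (2) {\bf 90} (2014), 121--139.

\bibitem{ss} M. Sch\"utt and T. Shioda, \emph{Elliptic surfaces}, Adv. Stud. Pure Math. {\bf 60} (2010), 51--160.

\bibitem{shramov} C. Shramov, \emph{Unirationality of del Pezzo surfaces of degree $2$ from ramification points}, arXiv:2612.27100.

\bibitem{tate} J. Tate, \emph{Genus change in inseparable extensions of function fields}, Proc. Amer. Math. Soc. {\bf 3} (1952), 400--406.

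\bibitem{tokunaga} H. Tokunaga, \emph{Geometry of irreducible plane quartics and their quadratic residue conics}, J. Singul. {\bf 2} (2010), 170--190.

\bibitem{ulas} M. Ulas, \emph{Rational points on certain del Pezzo surfaces of degree one}, Glasg. Math. J. {\bf 50} (2008), 557--564.

\bibitem{zou} H. Zou, \emph{Rational multisections and unirationality of supersingular K3 surfaces}, arXiv:2611.26115.

\end{thebibliography}

\end{document}
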